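\documentclass[reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\inner}[2]{\langle #1, #2 \rangle}
\newcommand{\bon}{\overline{1}}
\newcommand{\btw}{\overline{2}}
\newcommand{\defn}[1]{\emph{#1}}
\DeclareMathOperator{\wt}{wt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[SCA by change of vacuum]{Soliton cellular automata by change of vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Liu and Scrimshaw on the solitons, two-body scattering and phase shifts of the cellular automaton built on $B^{r,1}$, where the node $r$ is special or adjacent to $0$.
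Weyl group operators turn every collision into a collision of the ordinary box-ball system.
The proof uses no rigged configurations, so it does not depend on the conjectures about them that the original proof assumes.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

In the box-ball system of Takahashi and Satsuma~\cite{TS90}, a block of $\ell$ balls travels at speed $\ell$.
When a longer block overtakes a block of length $\ell_1$, both emerge intact, displaced by $2\ell_1$ in opposite directions.
Replacing the boxes by a Kirillov--Reshetikhin (KR) crystal $B^{r,1}$ gives a soliton cellular automaton (SCA) whose solitons carry internal labels~\cite{FOY00,HKT00}.
One expects the labels to form KR crystals of a smaller affine algebra, a collision to act on them by the combinatorial $R$-matrix, and the displacement to be corrected by the local energy.

This was first established one type at a time~\cite{FOY00,HKOTY02,MOW12,MW13,Yam04,Yam07}.
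The usual method is to pass to highest weight labels and then run an induction with an auxiliary time evolution, using explicit formulas for the $R$-matrices.
Liu and Scrimshaw~\cite{LS19} found an argument that treats special nodes and nodes adjacent to $0$ together.
They linearize the dynamics by the rigged configuration bijection.
The existence of that bijection and its invariance under the $R$-matrix are substantial theorems in nonexceptional types, and are assumed as conjectures in general~\cite[Conj.~2.16, 2.17]{LS19}.

The purpose of this paper is to prove their theorem without the bijection, computing no $R$-matrix other than that of the box-ball system.
The starting point is that a simple reflection which moves the vacuum still commutes with the time evolution, and acts on distant solitons one at a time.
A suitable product $P$ of such reflections restores the vacuum and turns the highest label into the lowest.
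Now every collision is equivalent to one in which the fast soliton has the highest label.
After applying $P$ that label is the lowest, so the pair lies in the Cartan component, and the collision is a box-ball collision.
The correction to the phase shift comes from the distance by which $P$ moves a single soliton, which can be read from its weight.

This argument applies whenever $\alpha_r$ and $\alpha_0$ have the same length.
That includes every special or adjacent node for which~\cite{LS19} derives the scattering rule.
There are four more families of nodes adjacent to $0$, for which~\cite{LS19} describes the solitons but needs a further conjecture for the scattering.
A short additional computation handles these too; compare~\cite{HKOTY02}.

Several ingredients have earlier sources.
The use of crystal operators that fix the vacuum, with the box-ball system as base case, goes back to~\cite{FOY00,HKOTY02}.
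Weyl group operators between different vacua were used in~\cite{HKT01,KTT04} to factor the time evolution.
Affine crystal symmetries are used in~\cite{IMS23,IMSS26} to reduce the skew RSK dynamics to simpler systems, in the second paper to the box-ball system.
The Weyl group element behind $P$ is one of Peterson's coset representatives~\cite{LaSh10}.
What we believe to be new is its use to reduce the scattering problem.

Section~\ref{sec:background} collects the facts we quote and states the theorem.
Section~\ref{sec:solitons} determines the solitons, and Section~\ref{sec:SCA} proves the scattering rule and the phase shift.
Section~\ref{sec:summary} compares the cases covered here with those in~\cite{LS19}.

\section{Background}
\label{sec:background}

Let $\g$ be an affine Lie algebra with nodes $I$, simple roots $\alpha_i$, simple coroots $h_i$, Cartan integers $A_{ij} = \inner{h_i}{\alpha_j}$, null root $\delta$ and Weyl group $W$.
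Nodes are numbered as in~\cite{LS19}.
Fix $r \neq 0$ and put $J = I \setminus \{0,r\}$.
The subalgebras $\g_0$ and $\g_J$ on the nodes $I \setminus \{0\}$ and $J$ have root systems $\Phi_0$ and $\Phi_J$.
Let $K \subseteq J$ be the set of neighbors of $r$; it has one node in each component of $J$.
Let $\lambda$ be the $r$th fundamental weight of $\g_0$, taken in the real span of $\Phi_0$.
The restriction of $\lambda - \alpha_r$ to $\g_J$ is the dominant weight $\varpi = -\sum_{k \in K} A_{kr} \varpi_k$, where the $\varpi_k$ are fundamental weights of $\g_J$.

A node is \defn{special} if a diagram automorphism sends it to $0$.
We call $r$ \defn{balanced} if $|\alpha_r| = |\alpha_0|$.
Special nodes are balanced.
So are the nodes adjacent to $0$, except for
\begin{equation}
\label{eq:four}
r = 1 \text{ in types } C_n^{(1)},\ A_{2n}^{(2)\dagger},\ D_{n+1}^{(2)},\ A_{2n}^{(2)}.
\end{equation}
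In these four families we take $n \geq 2$ and put $\kappa = -A_{01}$, which is $1,1,2,2$ respectively.
If $r$ is balanced, then $\alpha_0$ has coefficient $1$ in $\delta$, and by~\cite[Prop.~6.3]{Kac90} the real roots are
\begin{equation}
\label{eq:roots}
\alpha + m\delta \qquad \text{with } \alpha \in \Phi_0 \text{ and } m \in \max\bigl(1, |\alpha|^2/|\alpha_r|^2\bigr)\ZZ.
\end{equation}

We use the tensor convention of~\cite{LS19}.
To apply $e_i$ or $f_i$ to a word, write $-^{\varphi_i} +^{\varepsilon_i}$ under each factor and repeatedly cancel adjacent pairs $+-$.
Then $f_i$ acts at the rightmost remaining $-$, and $e_i$ at the leftmost remaining $+$.
In particular, the right factor of a highest weight element is highest weight, and $f_i(b \otimes b') = f_i b \otimes b'$ whenever $f_i b' = 0$.
The \defn{Weyl group operator} $S_i$ sends $b$ to $f_i^m b$ or $e_i^{-m} b$, according to the sign of $m = \inner{h_i}{\wt b}$.
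It is an involution and acts on weights by $s_i$.
We write $b^m$ for $b^{\otimes m}$.

\subsection{Kirillov--Reshetikhin crystals}

Write $B_s = B^{r,s}$ and $B = B_1$.
Their weights are taken modulo $\delta$ and identified with weights of $\g_0$.
We use the following standard facts.
\begin{enumerate}[(K1)]
\item The weights of $B_s$ lie in the convex hull of $W(s\lambda)$. There is one element $u_s$ of weight $s\lambda$, and the only elements with weight in $s\lambda + \mathbb{R}\alpha_r$ are the $f_r^k u_s$ (see, for example, the decompositions in~\cite{HKOTT02}).
\item If $r$ is special, then $B_s$ exists and is $B(s\lambda)$ as a $\g_0$-crystal~\cite{KKMMNN92}; see also~\cite{JS26}. The weight $\lambda$ is then minuscule or cominuscule, and $B(s\lambda) \otimes B(s'\lambda)$ is multiplicity-free for all $s,s'$~\cite{Lit94,Ste03}.
\item The KR crystals with $s = 1$, with $r$ special, or of nonexceptional type have connected tensor products, and they have the maps $R$ and $H$ described next~\cite{Kas02,Oka13}.
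\end{enumerate}
The \defn{combinatorial $R$-matrix} is the crystal isomorphism $R$ that exchanges two tensor factors.
The \defn{local energy} $H$ vanishes on $u_s \otimes u_{s'}$.
It decreases by $1$ when $f_0$ acts on the left factor of both $b \otimes b'$ and $R(b \otimes b')$, increases by $1$ when $f_0$ acts on the right factor of both, and is unchanged along all other arrows.
This is the sign used in the tables and phase shift formulas of~\cite{LS19}.

The SCA is defined only when $B_s$ and $R \colon B \otimes B_s \to B_s \otimes B$ exist.
As in~\cite{LS19}, we take these as given.

Put $u = u_1$ and $x = f_r u$.
By (K1), for each $\mu \in W\lambda$ there is a unique $u_s^{\mu} \in B_s$ of weight $s\mu$.
No weight of $B_s$ is longer than $s\mu$, so
\begin{equation}
\label{eq:extremal}
e_i u_s^{\mu} = 0 \text{ if } \inner{h_i}{\mu} \geq 0,
\qquad
f_i u_s^{\mu} = 0 \text{ if } \inner{h_i}{\mu} \leq 0.
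\end{equation}

The real roots orthogonal to $\lambda$ form a root system $\widehat{\Phi}_J$ with one affine component for each $k \in K$.
Its simple roots are the $\alpha_j$ for $j \in J$, together with one new root in each component, whose node we call $0_k$.
The corresponding product of affine algebras is the \defn{decoupled algebra}, denoted $\widehat{\g}_{0,r}$ in~\cite{LS19}.
For balanced $r$, the \defn{decoupled crystal} is
\[
\BB(\ell) = \prod_{k \in K} B^{k, -A_{kr}\ell}.
\]
On $\BB(\ell_1) \otimes \BB(\ell_2)$, the $R$-matrix acts in each component, and $H_k$ denotes the local energy of the $k$th component.

In the families~\eqref{eq:four}, we use the model of $B^{1,s}$ in~\cite[\S2]{OSS03}.
It consists of the weakly increasing words in $1 < \cdots < n < 0 < \overline{n} < \cdots < \bon$ with $s - 2m$ letters, where $m \in \frac{1}{\kappa}\ZZ_{\geq 0}$.
The letter $0$ occurs at most once, and only if $\g_0$ has type $B_n$.
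Write a word as $1^c\, v\, \bon^{\,\overline{c}}$, where $v$ contains neither $1$ nor $\bon$.
Then $f_0$ raises $c - \overline{c}$ by $2/\kappa$ and preserves $v$ and $\min(c,\overline{c})$; it kills the word if the result would have more than $s$ letters.
Here $\BB(\ell)$ is the same model with $(n-1,\ell)$ in place of $(n,s)$, and we write it in the letters $2, \dotsc, \btw$.

\begin{remark}
In types $C_2^{(1)}$ and $D_3^{(2)}$, the decoupled algebra is $A_1^{(1)}$, and this model of $\BB(\ell)$ is $B^{1,\lfloor \ell/2 \rfloor} \otimes B^{1,\lceil \ell/2 \rceil}$ and $B^{1,\ell} \otimes B^{1,\ell}$ respectively.
Indeed, the classical decompositions agree and are multiplicity-free, and on both sides the $0$-strings are the level sets of the classical statistic $\min(\varepsilon,\varphi)$.
For $1^i 2^j \otimes 1^k 2^l$ with $|i+j-k-l| \leq 1$, this holds because the statistic equals $\min(i,l)$, the number of pairs cancelled in the $0$-signature.
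\end{remark}

\subsection{Soliton cellular automata}

A \defn{state} is a sequence $p = \cdots \otimes b_1 \otimes b_0 \otimes b_{-1} \otimes \cdots$ in $B$ with almost all letters equal to the \defn{vacuum} $u$.
Sites are numbered from right to left.
We identify $p$ with its restriction to any \defn{window}, meaning a finite interval that contains all its non-vacuum letters.
The \defn{time evolution} $T_s$ is defined as follows: $T_s p = q$ if, on a large window, the isomorphism $B^{\otimes N} \otimes B_s \to B_s \otimes B^{\otimes N}$ built from $R$ sends
\begin{equation}
\label{eq:evolution}
p \otimes u_s \longmapsto u_s \otimes q.
\end{equation}
Since $R(u \otimes u_s) = u_s \otimes u$, enlarging the window changes nothing.
For the same reason, it does not matter that~\cite{LS19} works on a half-line.
The \defn{energy} of $p$ is $E(p) = \sum_k H(b_{k+1} \otimes b_k)$.

\begin{dfn}
For a word $b$ without vacuum letters, let $[b]_a$ be the state that consists of $b$ with its rightmost letter at site $a+1$.
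We call $b$ a \defn{soliton} if $E([b]_a) = H(x \otimes u)$.
Its \defn{charge} $\beta(b)$ is the sum of $\lambda - \wt b_k$ over its letters $b_k$.
Its \defn{length} is the coefficient of $\alpha_r$ in $\beta(b)$.
The set of solitons of length $\ell$ is $\Sol(\ell)$.
\end{dfn}

For the nodes considered here, this agrees with~\cite[Def.~2.7]{LS19}.
When $\kappa = 2$, the crystal $B$ contains the empty word $\emptyset$, which we regard as half a $\bon$ followed by half a $1$.
Thus $\bon^{\,m} 1^{m'}$ means $\bon^{\lfloor m \rfloor}\, \emptyset\, 1^{\lfloor m' \rfloor}$ when $m, m' \in \frac12 + \ZZ$, and we add $\frac12$ to the position $a$ of a soliton that ends in $\emptyset$.

Let $\ell_1 < \ell_2 \leq s$ and $b_i, \widetilde{b}_i \in \Sol(\ell_i)$.
We say that $b_1 \otimes b_2$ \defn{scatters} to $\widetilde{b}_2 \otimes \widetilde{b}_1$ with \defn{phase shift} $\Delta$ if
\begin{equation}
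\label{eq:scatter}
T_s^t\bigl( [b_1]_{a_1} [b_2]_{a_2} \bigr) = [\widetilde{b}_2]_{a_2 + t\ell_2 + \Delta}\, [\widetilde{b}_1]_{a_1 + t\ell_1 - \Delta}
\end{equation}
whenever $a_1 - a_2$ is large enough, for all sufficiently large $t$.
Juxtaposition denotes the state containing both solitons.

\begin{thm}
\label{thm:main}
Let $r$ be balanced or as in~\eqref{eq:four}.
\begin{enumerate}[{\rm (1)}]
\item There is an isomorphism $\Sol(\ell) \cong \BB(\ell)$ of $\g_J$-crystals, and $T_s[b]_a = [b]_{a + \min(s,\ell)}$ for all $b \in \Sol(\ell)$.
\item Let $\ell_1 < \ell_2 \leq s$. Under this isomorphism, every $b_1 \otimes b_2 \in \Sol(\ell_1) \otimes \Sol(\ell_2)$ scatters to $R(b_1 \otimes b_2)$.
\item The phase shift is $2\ell_1 + \sum_{k \in K} A_{rk} H_k(b_1 \otimes b_2)$ for balanced $r$. In the families~\eqref{eq:four}, it is $2\ell_1 - H(b_1 \otimes b_2)/\kappa$.
\end{enumerate}
\end{thm}

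The three parts correspond to Proposition~3.7, Theorem~4.11 and Theorem~4.12 of~\cite{LS19}.

\subsection{Lakshmibai--Seshadri paths}

For paths, weights are not reduced modulo $\delta$.
Let $\mu \in W\lambda$, and let $\gamma$ be a positive real root with $m = -\inner{\gamma^{\vee}}{\mu} > 0$.
We call $\mu \to \mu + m\gamma$ a \defn{step} of \defn{size} $m$.
It is \defn{elementary} if no longer chain of steps has the same ends.
Steps increase the height, so every step refines to a chain of elementary ones.

A \defn{Lakshmibai--Seshadri (LS) path} of shape $N\lambda$ is a piecewise linear path on the time interval $[0,N]$ that starts at $0$ and whose derivatives, or \defn{directions}, lie in $W\lambda$.
A change of direction at time $t$ must be a chain of elementary steps whose sizes $m$ satisfy $mt \in \ZZ$.
The weight of a path is its endpoint.
We quote two results.
\begin{enumerate}[(L1)]
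\item The LS paths form a crystal. Cutting at integer times embeds it in the $N$th tensor power of the crystal of shape $\lambda$, with the first piece on the right~\cite{Lit95}. For a dominant weight of a semisimple Lie algebra, the same definition gives the highest weight crystal, generated by the straight path~\cite{Kas96,Lit95}.
\item The LS paths of shape $\lambda$, taken modulo $\delta$, form the crystal $B$~\cite{NS03}.
\end{enumerate}
So each LS path projects to a word in $B^{\otimes N}$, and we call the path a \defn{lift} of that word.

\section{Solitons}
\label{sec:solitons}

Let $d(\xi)$ be the coefficient of $\alpha_0$ in $\xi$.
Along an LS path, $d$ of the direction never decreases; we call its total increase the \defn{rise} of the path.
From now on, windows have at least two vacuum letters at each end.
The following lemma is a form of the relation between energy and degree found by Naito and Sagaki~\cite{NS08}.

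\begin{lemma}
\label{lemma:rise}
The energy $E(p)$ is the least rise of a lift of $p$.
\end{lemma}

\begin{proof}
For a lift $\eta_N \otimes \cdots \otimes \eta_1$ of a word $b_N \otimes \cdots \otimes b_1$, put
\[
g_k = d(\wt \eta_{k+1}) - d(\wt \eta_k) - H(b_{k+1} \otimes b_k).
\]
Since $R$ is the identity on $B \otimes B$, the definition of $H$ says that all crystal operators preserve $g_k$.
As $B^{\otimes N}$ is connected, any lift can be moved to a lift of $u^N$, and there $g_k \geq 0$.
Summing over $k$ shows that $E(p)$ is at most the rise.

Conversely, moving the straight path gives a lift of $p$ with every $g_k = 0$.
In this lift, two adjacent vacuum letters have the same value of $d$, so by monotonicity $d$ of the direction is constant along both.
Hence the rise is $d(\wt \eta_N) - d(\wt \eta_1) = E(p)$.
\end{proof}

\begin{prop}
\label{prop:solitons}
Let $r$ be balanced.
Then $\Sol(\ell)$ is the $\g_J$-component of $x^{\ell}$, which is isomorphic to $B(\ell\varpi)$.
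Moreover, suppose that a non-vacuum state on the sites $1, \dotsc, N$ has a lift $\eta$ with first direction $\lambda$ and last direction $\lambda + \delta$.
Then the state is $[b]_a$ for a soliton $b$, and
\begin{equation}
\label{eq:weight}
\wt \eta = N(\lambda + \delta) - a\delta - \beta(b).
\end{equation}
\end{prop}

\begin{proof}
Take any lift of a non-vacuum state, and shift its directions by a multiple of $\delta$ so that the first is $\lambda$.
Its first elementary step adds $m(m'\delta - \alpha)$, where $\alpha \in \Phi_0$ and $m = \inner{\alpha^{\vee}}{\lambda} > 0$.
Hence $\alpha$ is positive and $m' \geq 1$, so the rise is at least $mm' \geq 1$.

Suppose that the rise is $1$, so that $m = m' = 1$.
Then $|\alpha| \leq |\alpha_r|$ by~\eqref{eq:roots}.
If $c$ is the coefficient of $\alpha_r$ in $\alpha$, then $1 = m = c\,|\alpha_r|^2/|\alpha|^2$, and so $c = 1$.
The remaining steps add up to $\alpha$.
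They therefore use roots of $\Phi_0$, and all but one use roots of $\Phi_J$.
The exception is the last step, since its root is not orthogonal to $\lambda$.
Every weight other than $\lambda$ in the finite Weyl orbit reaches $\lambda$ by steps along simple roots, passing through $\lambda - \alpha_r$.
Being elementary, the last step thus starts at $\lambda - \alpha_r + \delta$.

The first and last steps have size $1$, so they occur at integer times $a$ and $a + \ell$.
In between, the directions lie in $W_J(\lambda - \alpha_r) + \delta$, and the path is an LS path of shape $\ell\varpi$ for $\g_J$.
By (L1), the state is $[b]_a$ with $b$ in the component of $x^{\ell}$.
Adding up the directions gives~\eqref{eq:weight}.

Conversely, $\delta - \alpha_r$ is a root by~\eqref{eq:roots}, so $[x^{\ell}]_a$ has a lift with directions $\lambda$, $\lambda - \alpha_r + \delta$, $\lambda + \delta$.
By Lemma~\ref{lemma:rise}, its energy is $1$, and the same then holds throughout its $\g_J$-component.
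Taking $\ell = 1$ and using $u \otimes x = f_r(u \otimes u)$, we get $H(x \otimes u) = 1$.
So the solitons are exactly the words found above.
\end{proof}

Next we introduce the Weyl group element on which the proof rests.
Let $z \in W_J$ be the shortest element that makes $\varpi$ antidominant.
It changes the sign of $\alpha \in \Phi_J$ exactly when $\inner{h_r}{\alpha} \neq 0$.
For balanced $r$, put $w = z\, s_{\delta - \alpha_r} s_r \in W$.
On the span of the roots,
\begin{equation}
\label{eq:w}
w\xi = z\xi - \inner{h_r}{\xi}\,\delta,
\qquad \text{and in particular} \qquad
w\lambda = \lambda - \delta.
\end{equation}

\begin{lemma}
\label{lemma:w}
The element $w$ permutes the positive roots of $\widehat{\Phi}_J$.
The resulting diagram automorphism sends each $k \in K$ to $0_k$.
\end{lemma}

\begin{proof}
By~\eqref{eq:w}, $w$ preserves each component of $\widehat{\Phi}_J$.
Let $\alpha + m\delta \in \widehat{\Phi}_J$ be positive, and put $c = \inner{h_r}{\alpha}$.
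Its image is $z\alpha + (m-c)\delta$, which is clearly positive if $c \leq 0$.
If $c > 0$, then $\alpha$ is negative, $m > 0$, and $z\alpha$ is positive.
Since $\alpha \neq \pm\alpha_r$, we have $c = \max(1, |\alpha|^2/|\alpha_r|^2)$, so $m \geq c$ by~\eqref{eq:roots}, and the image is again positive.

Thus $w$ permutes the simple roots.
For $k \in K$, the root $w\alpha_k = z\alpha_k - A_{rk}\delta$ is not in $\Phi_J$, so it is the new simple root of its component.
\end{proof}

Every $k \in K$ is therefore special in the decoupled algebra.
By (K2) and Proposition~\ref{prop:solitons}, we obtain $\BB(\ell) \cong B(\ell\varpi) \cong \Sol(\ell)$ for balanced $r$.
In the remaining cases the isomorphism is explicit.

\begin{prop}
\label{prop:solitons_four}
In the families~\eqref{eq:four}, the solitons of length $\ell$ are the words $b\,\bon^{\,m}$, where $b \in \BB(\ell)$ has $\ell - 2m$ letters.
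Deleting $\bon^{\,m}$ is an isomorphism $\Sol(\ell) \to \BB(\ell)$ of $\g_J$-crystals.
\end{prop}

\begin{proof}
In the usual coordinates $\lambda = \epsilon_1$, and the simple reflections arrange $W\lambda$ in a single chain.
Modulo $\delta$, the elementary steps run around the cycle
\[
\epsilon_1 \to -\epsilon_1 \to \cdots \to -\epsilon_n \to \epsilon_n \to \cdots \to \epsilon_1.
\]
The first step adds $\kappa\alpha_0$.
The step $-\epsilon_n \to \epsilon_n$ has size $2$ if $\g_0$ has type $B_n$, and all remaining steps have size $1$.
Turns at half-integer times produce the letters $\emptyset$ and $0$.
By Lemma~\ref{lemma:rise}, the energy is $\kappa$ times the least number of circuits made by a lift.
So the solitons are the nonempty words read from one circuit, and these are the words listed.
Finally, $\bon$ and $\emptyset$ contribute $2$ and $1$ to the length, and they have empty $j$-signature for $j \in J$.
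\end{proof}

\section{SCA using Weyl group operators}
\label{sec:SCA}

We now let the vacuum vary.
For $\mu \in W\lambda$, a \defn{$\mu$-state} has almost all letters equal to $u_1^{\mu}$.
It evolves by~\eqref{eq:evolution} with $u_s^{\mu}$ in place of $u_s$.

\begin{lemma}[Change of vacuum]
\label{lemma:vacuum}
Let $\mu \in W\lambda$ and $i \in I$.
\begin{enumerate}[{\rm (a)}]
\item If $\inner{h_i}{\mu} = 0$, then $e_i$ and $f_i$ act on $\mu$-states, ignore the vacuum letters, and commute with $T_s$.
\item If $\inner{h_i}{\mu} \neq 0$, then applying $S_i$ on any large enough window gives a bijection from $\mu$-states to $s_i\mu$-states. It commutes with translations and with $T_s$. If two fixed words are placed far enough apart, it acts on each of them separately.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the vacuum and the carrier $u_s^{\mu}$ have empty $i$-signature by~\eqref{eq:extremal}, and we apply $e_i$ or $f_i$ to~\eqref{eq:evolution}.

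In (b), suppose that $\inner{h_i}{\mu} > 0$.
Then $e_i$ kills the vacuum and the carrier.
It also kills any word followed by enough vacuum letters, because their signs $-$ cancel every $+$.
On a tensor product of elements killed by $e_i$, the operator $S_i$ changes all the signs $-$, so it acts factor by factor.
Apply this to a padded word surrounded by further vacuum letters, to both sides of~\eqref{eq:evolution}, and to two padded words with vacuum letters between them.
This gives independence of the window, commutation with $T_s$, and the last claim.
The case $\inner{h_i}{\mu} < 0$ is symmetric, with $f_i$ and padding on the left.
The inverse bijection is again $S_i$.
\end{proof}

Part (a) already settles the collisions in the Cartan component.

\begin{lemma}
\label{lemma:boxball}
If $b$ lies in the $\g_J$-component of $x^{\ell}$, then $T_s[b]_a = [b]_{a + \min(s,\ell)}$.
If $\ell_1 < \ell_2 \leq s$ and $b_1 \otimes b_2$ lies in the $\g_J$-component of $x^{\ell_1} \otimes x^{\ell_2}$, then it scatters with phase shift $2\ell_1$ to the same word, cut after its leftmost $\ell_2$ letters.
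\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:vacuum}(a), we may assume that every non-vacuum letter is $x$.
Write $(k) = f_r^k u_s$.
By (K1), the only element of $B_s \otimes B$ that has weight $(s+1)\lambda - \alpha_r$ and is killed by $e_r$ is $(1) \otimes u$.
So $R$ sends $x \otimes (0)$ to $(1) \otimes u$, and it sends $u \otimes (0)$ to $(0) \otimes u$.
Applying powers of $f_r$ gives
\begin{gather*}
u \otimes (k) \mapsto (k-1) \otimes x \quad (k > 0),
\qquad
x \otimes (k) \mapsto (k+1) \otimes u \quad (k < s),
\\
x \otimes (s) \mapsto (s) \otimes x.
\end{gather*}
This is the box-ball rule: a carrier of capacity $s$ picks up each ball $x$ when it can, and drops one into each empty box $u$ when it can.
The first claim follows.

Two blocks move freely while the gap $g$ between them is at least $\ell_2$, and each step reduces $g$ by $\ell_2 - \ell_1$.
So at some time $\ell_1 \leq g < \ell_2$.
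With the right edge of the window fixed, the next two steps are
\[
x^{\ell_1} u^{g} x^{\ell_2}
\longmapsto x^{\ell_1 + \ell_2 - g} u^{\ell_1} x^{g} u^{\ell_2}
\longmapsto x^{\ell_2} u^{\ell_1 + \ell_2 - g} x^{\ell_1} u^{g + \ell_2},
\]
and afterwards the motion is free again.
During these two steps the short block has not moved, and the long one has moved $2\ell_2 + 2\ell_1$ sites.
\end{proof}

Let $r$ be balanced, and choose a reduced expression $w = s_{i_m} \cdots s_{i_1}$.
The roots $s_{i_1} \cdots s_{i_{j-1}} \alpha_{i_j}$ are the positive roots that $w$ makes negative.
By Lemma~\ref{lemma:w}, none of them is orthogonal to $\lambda$; that is, $\inner{h_{i_j}}{s_{i_{j-1}} \cdots s_{i_1}\lambda} \neq 0$ for all $j$.
So Lemma~\ref{lemma:vacuum}(b) applies to every factor of
\[
P = S_{i_m} \cdots S_{i_1}.
\]
Since $w\lambda \equiv \lambda$ modulo $\delta$, the map $P$ permutes the states with vacuum $u$.
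Both $P$ and $P^{-1}$ commute with $T_s$ and act separately on distant solitons.
Let $y$ be the lowest element of $\Sol(1)$, so that $y^{\ell}$ is the lowest element of $\Sol(\ell)$.

\begin{prop}
\label{prop:P}
Let $r$ be balanced.
There is a permutation $\pi$ of $\Sol(\ell)$ such that
\[
P[b]_a = [\pi b]_{a - \inner{h_r}{\beta(b)}},
\qquad
\beta(\pi b) = z\beta(b),
\qquad
\pi(x^{\ell}) = y^{\ell}.
\]
\end{prop}

\begin{proof}
After a translation, we may use the sites $1, \dotsc, N$ as a large window.
Choose a lift $\eta$ of $[b]_a$ whose end pieces are straight, with directions $\lambda$ and $\lambda + \delta$.
Then $S_{i_m} \cdots S_{i_1} \eta$ is a lift of $P[b]_a$ of weight $w(\wt \eta)$.
As in the proof of Lemma~\ref{lemma:vacuum}, each $S_i$ acts separately on the two end pieces, so their directions become $\lambda - \delta$ and $\lambda$.
Add $\delta$ to all directions and apply Proposition~\ref{prop:solitons}.
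We find that $P[b]_a = [b']_{a'}$ for a soliton $b'$, and~\eqref{eq:weight} gives
\[
\beta(b') + a'\delta = w\bigl(\beta(b) + a\delta\bigr).
\]
By~\eqref{eq:w}, this yields the first two formulas with $\pi b = b'$.
Since $z \in W_J$, the length is preserved.
The map $\pi$ is injective because $P$ is injective and commutes with translations.
Finally, $\pi(x^{\ell})$ has $\g_J$-weight $\ell z\varpi$, so it is the lowest element.
\end{proof}

We can now prove the scattering rule.

\begin{thm}
\label{thm:scattering}
Let $r$ be balanced and $\ell_1 < \ell_2 \leq s$.
Every $b_1 \otimes b_2 \in \Sol(\ell_1) \otimes \Sol(\ell_2)$ scatters to $R(b_1 \otimes b_2)$.
For every $b \in \Sol(\ell_1)$, the pair $b \otimes x^{\ell_2}$ scatters to a pair $b' \otimes x^{\ell_1}$ with phase shift $\inner{h_r}{\beta(b)}$.
\end{thm}

\begin{proof}
We begin with the second claim.
Put $\Delta = \inner{h_r}{\beta(b)}$.
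By Proposition~\ref{prop:P},
\[
P\bigl([b]_{a_1} [x^{\ell_2}]_{a_2}\bigr) = [\pi b]_{a_1 - \Delta}\, [y^{\ell_2}]_{a_2 - 2\ell_2}.
\]
The operators $f_j$ with $j \in J$ kill $y$, so they lead from $\pi b \otimes y^{\ell}$ down to $y^{\ell_1 + \ell}$.
Hence $\pi b \otimes y^{\ell}$ lies in the component of $x^{\ell_1 + \ell}$ for every $\ell$.
By Lemma~\ref{lemma:boxball}, the state above evolves at large times $t$ to
\[
[\pi b \otimes y^{\ell_2 - \ell_1}]_{a_2 - 2\ell_2 + t\ell_2 + 2\ell_1}\, [y^{\ell_1}]_{a_1 - \Delta + t\ell_1 - 2\ell_1}.
\]
Let $b' = \pi^{-1}(\pi b \otimes y^{\ell_2 - \ell_1})$, which has charge $\beta(b) + (\ell_2 - \ell_1)\alpha_r$.
Then $P^{-1}$ increases the two positions by $\Delta + 2(\ell_2 - \ell_1)$ and $2\ell_1$, and gives
\[
[b']_{a_2 + t\ell_2 + \Delta}\, [x^{\ell_1}]_{a_1 + t\ell_1 - \Delta}.
\]
This proves the second claim.

Every $\g_J$-highest weight pair has the form $b \otimes x^{\ell_2}$.
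By Lemma~\ref{lemma:vacuum}(a), it follows that every pair scatters, that scattering commutes with $e_j$ and $f_j$ for $j \in J$, and that the phase shift is constant on $\g_J$-components.
So both scattering and $R$ send a highest weight element to a highest weight element of the same weight.
By (K2), the crystal $\BB(\ell_2) \otimes \BB(\ell_1)$ has only one such element, and the two maps agree.
\end{proof}

It remains to express the phase shift through the local energy.
The formula for $H_k$ that we need is known~\cite[Thm.~7.5]{Scr20}; we include a proof.

\begin{thm}
\label{thm:phase}
In Theorem~\ref{thm:scattering}, the phase shift is $2\ell_1 + \sum_{k \in K} A_{rk} H_k(b_1 \otimes b_2)$.
\end{thm}

\begin{proof}
Both quantities are constant on $\g_J$-components, so it suffices to consider the pairs $b \otimes x^{\ell_2}$.
Let $n_k(b)$ be the coefficient of $\alpha_k$ in $\beta(b)$.
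The phase shift is $\inner{h_r}{\beta(b)} = 2\ell_1 + \sum_k A_{rk} n_k(b)$, so we must show that $H_k(b \otimes x^{\ell_2}) = n_k(b)$.
Both sides vanish at $b = x^{\ell_1}$.

Let $i \notin K$ be a node of the decoupled algebra.
By~\eqref{eq:extremal} for that algebra, $f_i$ kills $x^{\ell_1}$ and $x^{\ell_2}$.
So it acts on the left factor of both $b \otimes x^{\ell_2}$ and $R(b \otimes x^{\ell_2}) = b' \otimes x^{\ell_1}$.
Hence replacing $b$ by $f_i b \neq 0$ lowers $H_k(b \otimes x^{\ell_2})$ by $1$ if $i = 0_k$, and preserves it otherwise.
The same is true of $n_k(b)$, because the special node $k$ and the node $0_k$ have equal coefficients in the null root of their component.

It is now enough to see that $\BB(\ell_1)$ is connected by the arrows with $i \notin K$.
By Lemma~\ref{lemma:w}, $w$ carries these nodes onto $J$.
On weights it acts as $z \in W_J$, which fixes the character of $\BB(\ell_1)$.
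That character is irreducible for $\g_J$, so it is also irreducible for the semisimple algebra on the nodes $i \notin K$.
The crystal is therefore connected by those arrows.
\end{proof}

This proves Theorem~\ref{thm:main} for balanced $r$.

\begin{ex}
In type $A_2^{(1)}$ with $r = 1$, we have $u = 1$, $x = 2$, $y = 3$ and $w = s_0 s_2 s_1$.
The map $P$ acts on $[3]_9 [22]_4$ as follows:
\[
\begin{array}{c|c}
p & \cdots 1\,3\,1\,1\,1\,2\,2\,1\,1\,1\,1\,1 \cdots \\
S_1 p & \cdots 2\,3\,2\,2\,2\,2\,2\,1\,1\,2\,2\,2 \cdots \\
S_2 S_1 p & \cdots 3\,3\,2\,3\,3\,3\,3\,1\,1\,3\,3\,3 \cdots \\
Pp & \cdots 1\,1\,2\,1\,1\,1\,1\,1\,1\,3\,3\,1 \cdots
\end{array}
\]
The result $[2]_8 [33]_0$ evolves by the box-ball rule to $[23]_{2t+2} [3]_{t+6}$.
Applying $P^{-1}$ gives $[23]_{2t+5} [2]_{t+8}$.
So $3 \otimes 22$ scatters to $23 \otimes 2$ with phase shift $1 = \inner{h_1}{\alpha_1 + \alpha_2}$.
\end{ex}

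In the four remaining families, one change of vacuum produces the $0$-arrows of the decoupled crystal directly.

\begin{proof}[Proof of Theorem~\ref{thm:main} in the families~\eqref{eq:four}]
Since $\inner{h_0}{s_1\lambda} = 0$, Lemma~\ref{lemma:vacuum} shows that $\mathbf{e} = S_1 e_0 S_1$ and $\mathbf{f} = S_1 f_0 S_1$ act on states and commute with $T_s$.
Write a soliton as $2^c\, v\, \btw^{\,\overline{c}}\, \bon^{\,m}$, where $v$ contains none of $2$, $\btw$, $\bon$, and put $c_0 = \min(c, \overline{c})$.
In the $1$-signature, the letters $1, \btw$ give $-$ and the letters $2, \bon$ give $+$.
Hence
\[
S_1\bigl(\cdots 1\; 2^c\, v\, \btw^{\,\overline{c}}\, \bon^{\,m} \mid 1 \cdots\bigr)
= \cdots 2\; v\, \btw^{\,c_0}\, \bon^{\,m + \overline{c} - c_0} \mid 1^{m + c - c_0}\; 2 \cdots,
\]
where the bar marks the position of the soliton on both sides.
On the right side, $f_0$ moves the boundary between the blocks of $\bon$ and $1$ to the left by $1/\kappa$, and kills the state if the block of $\bon$ is empty.
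This raises $c - \overline{c}$ by $2/\kappa$ and preserves $v$, $c_0$ and the length, which is the rule for $f_0$ on $\BB(\ell)$.
The operator $e_0$ is symmetric.
With the identification of Proposition~\ref{prop:solitons_four}, we conclude that
\[
\mathbf{f}\,[b]_a = [f_0 b]_{a + 1/\kappa},
\qquad
\mathbf{e}\,[b]_a = [e_0 b]_{a - 1/\kappa}.
\]
As $\BB(\ell)$ is connected, every soliton of length $\ell$ moves like $x^{\ell}$.
This finishes part~(1).

By Lemma~\ref{lemma:vacuum}, $\mathbf{e}$ and $\mathbf{f}$ act on two distant solitons by the tensor product rule, and displace only the soliton they change.
Suppose that $b_1 \otimes b_2$ scatters to $R(b_1 \otimes b_2)$, and apply $\mathbf{f}$ to~\eqref{eq:scatter}.
We see that $f_0(b_1 \otimes b_2)$, if nonzero, also scatters to its image under $R$.
The phase shift grows by $1/\kappa$ if $f_0$ acts on the left soliton both before and after the collision, falls by $1/\kappa$ if it acts on the right soliton both times, and is otherwise unchanged.
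So $\Delta + H/\kappa$ is preserved.
The same holds for $\mathbf{e}$, and for $e_j$ and $f_j$ with $j \in J$.
Since $\BB(\ell_1) \otimes \BB(\ell_2)$ is connected, parts~(2) and~(3) follow from the case $x^{\ell_1} \otimes x^{\ell_2}$ of Lemma~\ref{lemma:boxball}.
\end{proof}

\section{Summary}
\label{sec:summary}

Theorem~\ref{thm:main} covers all special nodes and all nodes adjacent to $0$, apart from the rank one algebra $A_2^{(2)}$.
That algebra has no decoupled algebra, and it is absent from the list in~\cite[\S5]{LS19} of cases for the scattering rule.
The theorem also covers every other balanced node, for instance every node of a simply-laced type.
For those nodes, \cite{LS19} additionally assumes its Conjecture~4.2.
We have neither used nor reproved the statements of~\cite{LS19} about the bijection itself, such as its Theorem~4.1, which reads the soliton lengths from a rigged configuration.

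The list in~\cite[\S5]{LS19} contains three kinds of unbalanced node: $r = n$ in $A_{2n-1}^{(2)}$, $r = 3$ in $E_6^{(2)}$, and $r = 2$ in $D_4^{(3)}$.
None is special or adjacent to $0$, and the claims made there are conditional.
These nodes have to be excluded.
At each of them some $A_{kr}$ is at most $-2$, so the component $B(\varpi)$ of $x$ already contains more solitons of length $1$ than the proposed crystal $\prod_k B^{k,1}$ has elements.

When $A_{rk}$ does not depend on $k \in K$, our phase shift is $2\ell_1 + A_{rk} H$ with $H = \sum_k H_k$, as in~\cite[Thm.~4.12]{LS19}.
For $r = n-1$ in $A_{2n-1}^{(2)}$ and $r = 2$ in $E_6^{(2)}$, it takes both values $-1$ and $-2$, and that formula must be read as the sum in Theorem~\ref{thm:phase}.

Finally, the expression $\inner{h_r}{\beta(b)}$ explains the negative phase shifts observed in~\cite[\S5]{LS19}.
For the node adjacent to $0$ in types $D_n^{(1)}$ and $E_n^{(1)}$, we have $\beta(y) = \theta - \alpha_r$, where $\theta$ is the highest root.
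So $y^{\ell_1} \otimes x^{\ell_2}$ has phase shift $\ell_1 \inner{h_r}{\theta - \alpha_r} = -\ell_1$.

\end{document}
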